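\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{discussion}{Discussion}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Pb}{P_{\mathrm{b}}}
\newcommand{\aL}{a_{\mathrm{L}}}
\newcommand{\aR}{a_{\mathrm{R}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf A Short Derivation of the Lower Bounds on the Number of
Iterations over the Binary Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the Sason--Wiechman lower bound on
the number of message-passing iterations for low-density parity-check
(LDPC) ensembles over the binary erasure channel. The original proof
packs two families of triangles between the EXIT curves and relates
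them through the stability condition. Here, both steps are replaced by
one pointwise inequality, which follows from the monotonicity of
$f(t)/t$ for a convex function $f$ vanishing at zero. The same
observation also gives a stronger bound, in which the fraction of
degree-2 variable nodes is replaced by one. Hence, every LDPC ensemble
needs a number of iterations at least inversely proportional to its gap
to capacity. The argument extends to variations of repeat-accumulate
codes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Low-density parity-check (LDPC) ensembles can approach the capacity of
the binary erasure channel (BEC) under iterative decoding, as was shown
by Luby et al.\ \cite{LMSS} and by Shokrollahi \cite{Sho}. The same is
true of irregular repeat-accumulate (IRA) ensembles \cite{JKM,PSU} and
of accumulate-repeat-accumulate (ARA) ensembles \cite{PS}. In all these
constructions, the decoder slows down as the rate approaches capacity.
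Khandekar and McEliece \cite{KM} conjectured that the number of
iterations grows like $1/\varepsilon$ when the rate is a fraction
$1-\varepsilon$ of capacity.

A basic tool for this question is the area theorem for extrinsic
information transfer (EXIT) curves \cite{AKB}, by which the area between
the two curves is proportional to the gap to capacity. Integral
approximations to the number of iterations were developed, for the
purpose of code design, by Ma and Yang \cite{MY} and by Jamali et al.\
\cite{JKHA}.

A rigorous lower bound of order $L_2/\varepsilon$, where $L_2$ is the
fraction of degree-2 variable nodes, was obtained by Sason and Wiechman
\cite{SW}. They credit preliminary steps to an unpublished note of Dusad,
M\'easson, Montanari and Urbanke. Their proof, the only earlier one known
to us, attaches two triangles to each step of the decoding trajectory. It
verifies that the triangles are disjoint and lie between the EXIT curves,
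compares the two families by the stability condition, and concludes by
the area theorem and the Cauchy--Schwarz inequality. The bound is void
when $L_2=0$. This case does occur near capacity: Kudekar and Urbanke
\cite{KU}, following work of Mergen which they describe, construct
capacity-approaching LDPC ensembles with no variable nodes of degree~2.

This paper gives a proof of the bound in \cite{SW}, with the same
constant, which needs neither the triangles nor the stability condition.
We retain from \cite{SW} the plan of bounding the area from below by a
sum of squares and then applying the Cauchy--Schwarz inequality. The new
step is a comparison of each curve with its own chord through the
origin. A few further lines remove the dependence on $L_2$.

The paper is organized in the following way. Section~\ref{sec:prelim}
fixes the notation, and Section~\ref{sec:main} states and discusses the
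results. They are proved in Section~\ref{sec:proofs}, where
Section~\ref{sec:proof1} contains the entire proof of the main theorem of
\cite{SW}. Section~\ref{sec:summary} concludes, and the appendix supplies
a comparison needed only for IRA and ARA codes.

\section{Preliminaries}
\label{sec:prelim}

The channel is a BEC with erasure probability $p\in(0,1)$ and capacity
$C=1-p$. As in \cite{SW}, the block length tends to infinity, so that the
decoder is described by density evolution. The density evolution
equations are the only results used without proof.

\subsection{LDPC Ensembles}
\label{sec:ldpc}

Let $\lambda(x)=\sum_{k\ge2}\lambda_kx^{k-1}$ and
$\rho(x)=\sum_{k\ge2}\rho_kx^{k-1}$ be the degree distributions from the
edge perspective. (This is the customary convention; for check nodes of
degree~1, see Remark~\ref{rem:deg1}.) The average left degree, the left
degree distribution from the node perspective, and the design rate are
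\[
\aL=\frac{1}{\int_0^1\lambda},\qquad
L(y)=\sum_{k\ge2}L_ky^k=\aL\int_0^y\lambda,\qquad
R=1-\aL\int_0^1\rho .
\]
Put $c(x)=1-\rho(1-x)$ and $P(y)=pL(y)$. Under the flooding schedule,
the erasure probability $y_i$ of a check-to-variable message and the bit
erasure probability $P_i$ after $i$ iterations satisfy
\cite[Chapter~3]{RU}
\begin{equation}
y_0=1,\qquad y_i=c\bigl(p\lambda(y_{i-1})\bigr),\qquad P_i=P(y_i).
\label{eq:DE}
\end{equation}
The sequence $\{y_i\}$ is positive and non-increasing.

\begin{definition}
An ensemble \emph{achieves a fraction $1-\varepsilon$ of capacity} if
$R\ge(1-\varepsilon)C$ and its bit erasure probability tends to zero with
the number of iterations. For a target $\Pb>0$, we denote by $l$ the
least number of iterations after which the bit erasure probability is at
most $\Pb$.
\end{definition}

The quantity $P_i$ is written $\Pb^{(i-1)}$ in \cite{SW}, so $l$ has the
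same meaning in both papers.

\subsection{IRA and ARA Ensembles}
\label{sec:ara}

An IRA encoder repeats its input bits according to $L$, interleaves them,
adds them in groups whose sizes have generating function $\Gamma$, and
accumulates the sums. An ARA encoder first accumulates the information
bits, and then proceeds in the same way. Degrees exclude the edges of the
accumulators, and degree~1 is allowed. With $\aL=L'(1)$ and
$\aR=\Gamma'(1)$, we have $\lambda=L'/\aL$ and $\rho=\Gamma'/\aR$. The
design rate is $\aR/(\aL+\aR)$ for systematic IRA and ARA ensembles, and
$\aR/\aL$ for non-systematic IRA ensembles.

Density evolution \cite{JKM,PSU,PS} starts from $\hat y_0=u_1=1$ and
$w_0=p$, and for $i\ge1$ it reads
\begin{equation}
\begin{aligned}
w_i&=p\bigl[1-\Gamma(1-x_i)(1-w_{i-1})\bigr],\\
\hat y_i&=1-(1-w_i)^2\rho(1-x_i),\\
u_{i+1}&=p+Cu_iL(\hat y_i)\qquad\text{(ARA only)},
\end{aligned}
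\label{eq:DE2}
\end{equation}
where $x_i$ and the erasure probability of the information bits are as
follows.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Ensemble & $x_i$ & Erasure probability after $i$ iterations\\\hline
Systematic IRA & $p\lambda(\hat y_{i-1})$ & $pL(\hat y_i)$\\
Non-systematic IRA & $\lambda(\hat y_{i-1})$ & $L(\hat y_i)$\\
Systematic ARA & $u_i^2\lambda(\hat y_{i-1})$ &
$p\bigl[1-(1-u_iL(\hat y_i))^2\bigr]$\\\hline
\end{tabular}
\end{center}
A \emph{turbo-like} decoder differs in that it runs the accumulator
recursions for $w$ and $u$ to their fixed points whenever their inputs
change.

\section{Main Results}
\label{sec:main}

We first state the main theorem of \cite{SW}.

\begin{theorem}[\textbf{The Sason--Wiechman bound for LDPC ensembles}]
\label{thm:SW}
Suppose that an LDPC ensemble achieves a fraction $1-\varepsilon$ of the
capacity of the BEC. If $\Pb<pL_2$, then
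\begin{equation}
l\ \ge\ \frac{2}{1-p}\Bigl(\sqrt{pL_2}-\sqrt{\Pb}\Bigr)^2\,
\frac1\varepsilon .
\label{eq:SW}
\end{equation}
\end{theorem}

The method of proof also shows that $L_2$ may be replaced by its largest
possible value.

\begin{theorem}[\textbf{A bound independent of the degree distributions}]
\label{thm:univ}
Suppose that an LDPC ensemble achieves a fraction $1-\varepsilon$ of the
capacity of the BEC. If $\Pb<p$, then
\begin{equation}
l\ \ge\ \frac{2}{1-p}\Bigl(\sqrt{p}-\sqrt{\Pb}\Bigr)^2\,
\frac1\varepsilon .
\label{eq:univ}
\end{equation}
\end{theorem}

\begin{corollary}
For fixed $\Pb<p$, every sequence of capacity-approaching LDPC ensembles
requires $\Omega(1/\varepsilon)$ iterations.
\end{corollary}

\begin{discussion}[\textbf{The role of degree-2 variable nodes}]
The corresponding corollary in \cite{SW} assumes that $L_2$ stays away
from zero, which excludes the degree-2-free ensembles of \cite{KU}. For
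the classical sequences $L_2\to\frac12$ (see \cite[Discussion~2]{SW}),
and there \eqref{eq:univ} doubles the constant of \eqref{eq:SW} as
$\Pb\to0$.
\end{discussion}

\begin{discussion}[\textbf{The redundancy spent on each iteration}]
The proof of Theorem~\ref{thm:univ} shows that successful decoding
requires
\[
1-R\ \ge\ \sum_{i\ge1}P_{i-1}\ln\frac{P_{i-1}}{P_i}.
\]
The $i$th term is at least $P_{i-1}-P_i$, so this refines the capacity
bound $1-R\ge p$. The excess is the price of recovering many bits in a
single iteration.
\end{discussion}

We turn to the other ensembles treated in \cite{SW}.

\begin{theorem}[\textbf{Bounds for IRA and ARA ensembles}]
\label{thm:acc}
Suppose that an IRA or systematic ARA ensemble achieves a fraction
$1-\varepsilon$ of the capacity of the BEC, where $0<\varepsilon<1$,
under \eqref{eq:DE2} or under turbo-like decoding. Let $q=p$ for
systematic ensembles and $q=1$ otherwise, and let $\Pb<q$. Put $Q=\Pb$
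for IRA ensembles and $Q=p\bigl(1-\sqrt{1-\Pb/p}\,\bigr)$ for ARA
ensembles.
\begin{enumerate}
\item[(a)] In all cases,
$\displaystyle l+1\ge\frac{2(1-\varepsilon)}{\varepsilon}
\bigl(\sqrt q-\sqrt Q\bigr)^2$.
\item[(b)] For systematic ARA ensembles with $Q<p^2L_2$,
$\displaystyle\ l\ge\frac{2(1-\varepsilon)}{\varepsilon}
\bigl(p\sqrt{L_2}-\sqrt Q\bigr)^2$.
\item[(c)] For systematic IRA ensembles with $\Pb<pL_2$,
$\displaystyle\ l\ge\frac{2(1-\varepsilon)}{\varepsilon}
\bigl(\sqrt{pL_2}-\sqrt{\Pb}\bigr)^2$.
\end{enumerate}
\end{theorem}

Part (b) is Theorem~2 and Proposition~1 of \cite{SW}, and part (c) is the
systematic case of Theorem~3 there. For non-systematic IRA ensembles,
part (a) gives the bound of \cite[Theorem~3]{SW} with $L_2$ improved to
$1$, but with $l+1$ in place of $l$. When iterations are counted as for
the other ensembles, this shift cannot be dropped; see
Example~\ref{ex:shift}.

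\section{Derivation of the Bounds}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:SW}}
\label{sec:proof1}

The function $c$ is an increasing concave bijection of $[0,1]$, so
$h=\aL\,c^{-1}$ is convex and $h(0)=0$. Since $P'=\aL\,p\lambda$, the
recursion \eqref{eq:DE} says that $h(y_i)=P'(y_{i-1})$. Also
$\int_0^1c^{-1}=1-\int_0^1c=\int_0^1\rho$, which gives the area identity
\begin{equation}
\int_0^1(h-P')=(1-R)-p\ \le\ \varepsilon C .
\label{eq:area}
\end{equation}

Consider one iteration, from $a=y_{i-1}$ to $b=y_i$, and let $t\in[b,a]$.
The ratios $h(t)/t$ and $P'(t)/t=2pL_2+3pL_3t+\cdots$ are non-decreasing,
and $h(b)=P'(a)$. Hence
\begin{equation}
h(t)\ge\frac tb\,P'(a),\qquad P'(t)\le\frac ta\,P'(a),
\label{eq:chords}
\end{equation}
and subtraction gives
\begin{equation}
h(t)-P'(t)\ \ge\ \frac tb\cdot\frac{P'(a)}{a}\,(a-b)\ \ge\ 2pL_2\,(a-b).
\label{eq:key}
\end{equation}
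Since $P_i\to0$, we have $y_i\to0$, so the intervals $(y_i,y_{i-1}]$
partition $(0,1]$. Integrating \eqref{eq:key} and using \eqref{eq:area}
and the Cauchy--Schwarz inequality,
\[
\varepsilon C\ \ge\ 2pL_2\sum_{i=1}^{l}(y_{i-1}-y_i)^2
\ \ge\ \frac{2pL_2\,(1-y_l)^2}{l}.
\]
Finally, $pL_2y_l^2\le P_l\le\Pb$ gives
$\sqrt{pL_2}\,(1-y_l)\ge\sqrt{pL_2}-\sqrt{\Pb}>0$, and \eqref{eq:SW}
follows. \qed

\subsection{Proof of Theorem~\ref{thm:univ}}
\label{sec:proof2}

Keep the notation above. The weights $pL_ka^k/P(a)$ form a probability
distribution on the degrees $k$, with mean $m=aP'(a)/P(a)$. Jensen's
inequality for $k\mapsto(b/a)^k$ gives
\begin{equation}
P(b)/P(a)\ \ge\ (b/a)^m .
\label{eq:jensen}
\end{equation}
Integrate the first inequality in \eqref{eq:chords}, and use
$\sinh s\ge s$ with $s=\ln(a/b)$ and then \eqref{eq:jensen}:
\[
\int_b^ah\ \ge\ \frac{aP'(a)}2\Bigl(\frac ab-\frac ba\Bigr)
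\ \ge\ aP'(a)\ln\frac ab\ \ge\ P_{i-1}\ln\frac{P_{i-1}}{P_i}.
\]
Put $\Delta_i=\sqrt{P_{i-1}}-\sqrt{P_i}$ and $z=\Delta_i/\sqrt{P_{i-1}}$.
The last term equals $-2P_{i-1}\ln(1-z)$, which is at least
$P_{i-1}(2z+z^2)=P_{i-1}-P_i+2\Delta_i^2$. Therefore
\begin{equation}
\int_{y_i}^{y_{i-1}}(h-P')\ \ge\ 2\Delta_i^2 .
\label{eq:step}
\end{equation}
Summing over $i$ as before gives
$\varepsilon C\ge2\sum_{i=1}^l\Delta_i^2
\ge\frac2l\bigl(\sqrt p-\sqrt{\Pb}\bigr)^2$. \qed

\subsection{Proof of Theorem~\ref{thm:acc}}
\label{sec:proof3}

We use the graph reduction of Pfister and Sason \cite{PS}. Redefine
\begin{equation}
c(x)=1-\Bigl(\frac{C}{1-p\Gamma(1-x)}\Bigr)^2\rho(1-x),\qquad
P=\begin{cases}
qL&\text{(IRA)},\\[2pt]
p^2L/(1-CL)&\text{(ARA)},
\end{cases}
\label{eq:reduced}
\end{equation}
and let $y_0=1$, $y_i=c\bigl(P'(y_{i-1})/\aL\bigr)$ and $P_i=P(y_i)$.
Both $P(x)$ and $1-c(1-x)$ are non-constant power series with
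non-negative coefficients, and $P(1)=q$. In particular, $c$ is strictly
increasing and concave, with $c(0)=0$. The appendix shows that the
decoder is no faster than this recursion, in the sense that $P_l\le Q$
and $y_i\to0$. The latter forces $P'(0)=0$.

The one new feature is that $c(1)$ may be smaller than $1$. Let
$h=\aL c^{-1}$ on $[0,c(1)]$ and $h=\aL$ on $(c(1),1]$. Substituting
$v=\Gamma(1-x)$ and using the formulas for the design rate,
\[
\int_0^1h=\aL\int_0^1(1-c)
=\frac{\aL}{\aR}\int_0^1\frac{C^2\dd v}{(1-pv)^2}=\frac{\aL C}{\aR},
\qquad
\int_0^1(h-P')=\frac{C-R}{R}\le\frac{\varepsilon}{1-\varepsilon}.
\]
The interval $[0,c(1)]$, on which $h$ is convex, contains $y_1$. Hence
\eqref{eq:chords} and \eqref{eq:step} hold as before for every $i\ge2$,
and only the first iteration needs attention.

(a) On $[y_1,1]$ we have $h\ge h(y_1)=P'(1)=mP_0$, where $m\ge2$. By
\eqref{eq:jensen} and Bernoulli's inequality,
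$\sqrt{P_1/P_0}\ge y_1^{m/2}\ge1-\frac m2(1-y_1)$. Thus
\[
\int_{y_1}^1h\ \ge\ mP_0(1-y_1)\ \ge\ 2\sqrt{P_0}\,\Delta_1
=P_0-P_1+\Delta_1^2 ,
\]
and consequently
\begin{equation}
\frac{\varepsilon}{1-\varepsilon}\ \ge\
\Delta_1^2+2\sum_{i=2}^l\Delta_i^2\ \ge\
\frac{\bigl(\sqrt q-\sqrt Q\bigr)^2}{1+(l-1)/2},
\label{eq:half}
\end{equation}
where the last step is the Cauchy--Schwarz inequality.

(b) Let $s=\sqrt{pL_2}$, so that $P(y)\ge ps^2y^2$. Here
$y_1=1-C^2\rho_1\ge p\ge s^2$, and so
$\Delta_1\le\sqrt p\,(1-s^3)\le3\sqrt p\,(1-s)$. Since
$\Delta_1^2\ge2(\frac23\Delta_1)^2$, the first inequality in
\eqref{eq:half} and the Cauchy--Schwarz inequality give
\[
\frac{\varepsilon}{1-\varepsilon}\ \ge\
\frac2l\Bigl(\sqrt p-\frac{\Delta_1}3-\sqrt{P_l}\Bigr)^2
\ \ge\ \frac2l\bigl(s\sqrt p-\sqrt Q\bigr)^2 .
\]

(c) The proof of Theorem~\ref{thm:SW} applies once we check that
$h-P'\ge2pL_2(1-y_1)$ on $(c(1),1]$. On this interval
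$h-P'\ge\aL C\ge2C$. On the other hand, $\Gamma(C)\le C$ and
$pC\le\frac14$ give
$p(1-y_1)\le pC^2/(1-pC)^2\le\frac49C$. \qed

\begin{remark}
\label{rem:deg1}
Suppose that an LDPC ensemble is allowed a fraction $\rho_1\in(0,1)$ of
edges at check nodes of degree~1. The argument in (a) then proves
\eqref{eq:univ} with $l+1$ in place of $l$. The argument in (c) proves
\eqref{eq:SW} unchanged whenever $\aL C\ge2pL_2(1-y_1)$, that is,
whenever $p\lambda_2\,\rho(1-p)\le1-p$. This includes every case covered
by the proof in \cite{SW}. Indeed, the first triangle there fits in the
unit square only if $\rho(1-p)/\rho'(1)\le1-p$, and the stability
condition gives $p\lambda_2\le1/\rho'(1)$.
\end{remark}

\begin{example}
\label{ex:shift}
Take the non-systematic IRA ensemble with $L(x)=x^2$ and $\Gamma(x)=x$,
and let $p=0.01$. Then $R=\frac12$ and
$\varepsilon/(1-\varepsilon)=0.98$. Decoding succeeds, since
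\eqref{eq:DE2} gives $\hat y_i\le2w_i$, and hence $w_i\le3pw_{i-1}$ for
$i\ge2$. One iteration attains $\Pb=(1-C^2)^2$, whereas
$2(1-\varepsilon)(\sqrt{L_2}-\sqrt{\Pb})^2/\varepsilon=2C^4/0.98>1.9$.
\end{example}

\section{Summary and Conclusions}
\label{sec:summary}

The Sason--Wiechman bound follows from the area identity
\eqref{eq:area}, the pointwise inequality \eqref{eq:key}, and the
Cauchy--Schwarz inequality. The first and last ingredients are shared
with \cite{SW}. The middle one takes the place of the two families of
triangles, the verification that they are disjoint and lie between the
curves, and the stability condition.

The triangles in \cite{SW} are built from the slopes of the curves at the
origin, which only reflect the variable nodes of degree~2. The chords in
\eqref{eq:chords} depend on the current state of the decoder, and so they
reflect all degrees. This is why they also give a bound of order
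$1/\varepsilon$ with no condition on $L_2$. The argument relies on
density evolution being one-dimensional, and we make no claim for other
channels.

\section*{Appendix: Comparison with the Reduced Recursion}

We prove the two claims made after \eqref{eq:reduced}. The argument is
that of \cite[Appendix~II]{SW}, and is included for completeness.

The updates in \eqref{eq:DE2} are monotone, and the initial values are
maximal, so all the sequences are non-increasing. Using $w_{i-1}\ge w_i$
in the first equation and $u_i\ge u_{i+1}$ in the third gives
\[
1-w_i\le\frac{C}{1-p\Gamma(1-x_i)},\qquad
u_i\ge u_{i+1}\ge\frac{p}{1-CL(\hat y_i)} .
\]
For turbo-like decoding, these two fractions are the exact fixed-point
values of $1-w$ and $u$. For ARA ensembles,
$P'/\aL=\bigl(p/(1-CL)\bigr)^2\lambda$. Thus, in all cases,
$x_i\ge P'(\hat y_{i-1})/\aL$ and $\hat y_i\ge c(x_i)$, and induction
gives $\hat y_i\ge y_i$.

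The bit erasure probability after $i$ iterations is therefore at least
$P_i$ for IRA ensembles, and at least $p\bigl[1-(1-P_i/p)^2\bigr]$ for
ARA ensembles. Taking $i=l$ gives $P_l\le Q$, and letting $i\to\infty$
gives $y_i\to0$.

\end{document}
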